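\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm, stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MN}{\mathcal{N}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\osc}{osc}

\title[A short proof of partial H\"older continuity]{A short proof of partial H\"older continuity for $Q$-valued energy minimizing maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

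\begin{document}

\begin{abstract}
By a theorem of J.~Hirsch, a $Q$-valued energy minimizing map from an open subset of $\R^N$ into a compact Riemannian manifold is H\"older continuous away from a closed set of codimension three, with an exponent depending only on $N$ and $Q$. We give a short proof, based on the first variation and two comparison maps. It needs no Luckhaus lemma, no compactness theorem for minimizers and no tangent maps. F.~Almgren's H\"older estimate for Euclidean targets is not used either; it follows from the same argument.
\end{abstract}

\maketitle

\section*{Introduction}

F.~Almgren built the theory of $Q$-valued functions in \cite{Almgren} to describe branch points of area minimizing currents. Our reference for it is the memoir \cite{DS} of C.~De Lellis and E.~Spadaro. One of its main results is that Dirichlet minimizers with a Euclidean target are H\"older continuous. With a curved target, discontinuities occur even for $Q=1$. In that case R.~Schoen and K.~Uhlenbeck \cite{SU} showed that they form a set of codimension at least three.

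This note gives a simpler proof of the $Q$-valued counterpart, which is due to J.~Hirsch \cite[Theorem 0.1]{Hirsch}.

\begin{theorem}\label{theo:main}
For all $N\ge2$ and $Q\ge1$ there is $\alpha=\alpha(N,Q)>0$ such that the following holds. Let $\Omega\subset\R^N$ be open, let $\MN\subset\R^m$ be a smooth compact submanifold, and let $u\in W^{1,2}_{loc}(\Omega,\A_Q(\MN))$ be a local minimizer of the Dirichlet energy. Then $u\in C^{0,\alpha}(\Omega')$ for an open set $\Omega'\subset\Omega$ with $\dim_\h(\Omega\setminus\Omega')\le N-3$. If $N=2$, then $\Omega'=\Omega$.
\end{theorem}

As in \cite{Hirsch}, $\MN$ has no boundary and H\"older continuity on an open set is meant locally.

Spherical targets had been treated by W.~Zhu \cite{Zhu}. Building on \cite{Hirsch}, J.~Hirsch, S.~Stuvard and D.~Valtorta \cite{HSV} proved that the singular set is rectifiable. For Euclidean targets, a recent preprint of S.~Lee \cite{Lee} obtains H\"older continuity for maps that are only stationary.

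The only earlier proof of theorem \ref{theo:main} that we know is the original one, which adapts the method of S.~Luckhaus \cite{Luckhaus}. There a $Q$-valued Luckhaus lemma and a concentration compactness lemma show that minimizers of small energy blow up to Euclidean minimizers, to which Almgren's theorem is applied. A second use of the Luckhaus lemma gives compactness of minimizers, and the singular set is then stratified by tangent maps.

We use none of these results. Besides the chain rule, we take from the theory of $Q$-valued functions only the elementary Lipschitz extension theorem. The argument has three steps.
\begin{enumerate}
\item If the energy is small, comparison with a Lipschitz truncation shows that most of it lies where $u$ is close to one $Q$-point $T$.
\item There the energy is controlled by the radial derivative. This follows from one outer variation, along the gradient of a convex function with $Q$ centres. Thanks to convexity, it does not matter how the points of $T$ cluster. The monotonicity formula then gives energy decay directly.
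\item A singular set of dimension above $N-3$ would force energy to concentrate on an $(N-2)$-plane. Shrinking the two normal directions removes a piece of this concentration at no cost, contradicting minimality.
\end{enumerate}

Sections \ref{sec:def} and \ref{sec:var} contain the notation and the first variation. The three steps are carried out in sections \ref{sec:trunc}, \ref{sec:eps} and \ref{sec:sing}. The appendix states the standard facts that we quote.

\section*{Acknowledgments}
Several ingredients are adapted from earlier work. Lipschitz truncation by the maximal function comes from E.~Acerbi and N.~Fusco \cite{AF}; a $Q$-valued version is \cite[Proposition 2.5]{DS}. J.~Lewis \cite{Lewis} gained integrability by integrating over the truncation level, and L.~Diening, B.~Stroffolini and A.~Verde \cite{DSV} used truncation in place of a compactness argument. Composing harmonic maps with convex functions is classical, see W.~Gordon \cite{Gordon}. The idea of excluding concentration on a plane by a direct comparison is taken from F.-H.~Lin's treatment of single valued minimizers \cite[section 1]{Lin}, and our comparison map is akin to the dipoles of \cite{BCL}. A weighted bound like \eqref{eq:plane} also appears in \cite{Lee}. The final covering argument is Almgren's, as presented by L.~Simon \cite[section 3.4]{Simon}.

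\tableofcontents

\section{Energy minimizing maps and notation}\label{sec:def}

We write $(\A_Q(\R^m),\G)$ for the space of unordered $Q$-tuples, see appendix \ref{app:Q}, and $\A_Q(\MN)$ for the compact subset of tuples of points of $\MN$. For a Sobolev map $u=\sum_l\llbracket u_l\rrbracket$ and $X\in\R^N$ we set $\abs{Du\cdot X}^2=\sum_l\abs{Du_lX}^2$. The scaled energy is
\[
E(u,B_r(a))=r^{2-N}\int_{B_r(a)}\abs{Du}^2 .
\]

\begin{definition}
A map $u\in W^{1,2}_{loc}(\Omega,\A_Q(\MN))$ is a \emph{(local) minimizer} if $E(u,B)\le E(v,B)$ for all balls $B$ with $\overline B\subset\Omega$ and all $v\in W^{1,2}_{loc}(\Omega,\A_Q(\MN))$ that agree with $u$ near $\partial B$.
\end{definition}

Let $\Pi$ be the nearest point projection onto $\MN$. For $p\in\MN$, the differential $D\Pi(p)$ is the orthogonal projection onto $T_p\MN$. We fix $d>0$ so small that $\Pi$ is smooth near $\{\dist(\cdot,\MN)\le d\}$ and that on this set, in operator norms,
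\[
\|D\Pi\|\le2,\qquad \|D^2\Pi\|\le 1/d .
\]
All constants $C,C_0,C_1,\dots$ depend only on $N$ and $Q$.

\section{Variational equations and the monotonicity formula}\label{sec:var}

Let $u$ be a minimizer in $\Omega$. Variations are supported in balls compactly contained in $\Omega$.

\subsection{Inner variations}
For a smooth vector field $X$, the map $u\circ(\mathrm{id}+tX)^{-1}$ has energy $\int\sum_l\abs{Du_l(I+tDX)^{-1}}^2\det(I+tDX)$. Differentiating at $t=0$ gives
\[
\int\Big(\abs{Du}^2\Div X-2\sum_l\langle Du_l,Du_l\,DX\rangle\Big)=0 .
\]
Let $\overline{B_R}\subset\Omega$ and let $P$ be an orthogonal projection of $\R^N$ of rank $k$. Take $X=\phi(\abs x)Px$ and let $\phi$ tend to $\mathbf 1_{[0,r]}$. For a.e.\ $r<R$ we obtain
\begin{equation}\label{eq:inner}
r\int_{B_r}\Big(k\abs{Du}^2-2\sum_l\abs{Du_lP}^2\Big)
=\int_{\partial B_r}\Big(\abs{Px}^2\abs{Du}^2-2\sum_l\langle Du_lx,Du_lPx\rangle\Big).
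\end{equation}

For $P=I$ this says $\frac{d}{dr}E(u,B_r)=2r^{-N}\int_{\partial B_r}\abs{Du\cdot x}^2$. With an arbitrary centre $a$ and $0<s<r$, we get the \emph{monotonicity formula}
\begin{equation}\label{eq:mono}
E(u,B_r(a))-E(u,B_s(a))=2\int_{B_r(a)\setminus B_s(a)}\frac{\abs{Du\cdot(x-a)}^2}{\abs{x-a}^N}.
\end{equation}
In particular the density $\Theta(a)=\lim_{r\to0}E(u,B_r(a))$ exists at every $a\in\Omega$.

Now write $x=(y,z)\in\R^2\times\R^{N-2}$ and take $Px=(y,0)$. The left side of \eqref{eq:inner} is then $2r\int_{B_r}\abs{D_zu}^2$, and the integrand on the right is at least $\frac12\abs y^2\abs{Du}^2-2\abs{Du\cdot x}^2$. Integration in $r$ yields
\begin{equation}\label{eq:plane}
\int_{B_R}\abs y^2\abs{Du}^2\le\int_{B_R}\big(2R^2\abs{D_zu}^2+4\abs{Du\cdot x}^2\big).
\end{equation}

\subsection{Outer variations}
Let $\eta\ge0$ be a smooth cutoff function and let $Y:\R^m\to\R^m$ be smooth and bounded. We differentiate the energy of $\sum_l\llbracket\Pi(u_l+t\eta Y(u_l))\rrbracket$ at $t=0$. Since $\Pi(u_l)=u_l$, we have $D\Pi(u_l)D_iu_l=D_iu_l$, and so
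\[
\int\sum_{i,l}\big\langle D_iu_l,\ \eta\,DY(u_l)D_iu_l+D_i\eta\,Y(u_l)+\eta\,D^2\Pi(u_l)(Y(u_l),D_iu_l)\big\rangle=0 .
\]
Consequently
\begin{equation}\label{eq:outer}
\int\eta\sum_{i,l}\langle D_iu_l,DY(u_l)D_iu_l\rangle
\le\sup\abs Y\int\Big(\sqrt Q\,\abs{Du\cdot\nabla\eta}+\frac{\eta}{d}\abs{Du}^2\Big).
\end{equation}

\section{Lipschitz truncation of $Q$-valued minimizers}\label{sec:trunc}

Our first comparison map is a truncation whose level increases towards $\partial B_1$, so that the boundary values are kept. The monotonicity formula ensures that it stays close to $\MN$.

\begin{lemma}\label{lem:tail}
There is $C_0=C_0(N,Q)$ with the following property. Let $u$ be a minimizer in a neighbourhood of $\overline{B_2}$ with $E(u,B_2)=\sigma^2$, $\sigma>0$. If $K\ge2$ and $C_0K\sigma\le d$, then for some $T\in\A_Q(\MN)$
\begin{equation}\label{eq:tail}
\int_{B_{1/2}\cap\{\G(u,T)>C_0K\sigma\}}\abs{Du}^2\le\frac{C_0\,\sigma^2}{\log K}.
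\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the maximal function.} Let $h=\mathbf 1_{B_1}\abs{Du}$ and $g=C\,Mh$, with $C$ as in \eqref{eq:pointwise}. After setting $g=\infty$ on a null set, we have $u(x)\in\A_Q(\MN)$ whenever $g(x)<\infty$, and
\begin{equation}\label{eq:g}
\G(u(x),u(x'))\le\abs{x-x'}\,(g(x)+g(x'))\qquad\text{for all }x\ne x'\text{ in }B_1 .
\end{equation}
By \eqref{eq:mono}, $\int_{B_r(a)}h^2\le C\sigma^2r^{N-2}$ for $a\in B_1$ and $r\le1$. For $r>1$ the same bound is trivial. Separating radii below and above $r$, we find
\[
Mh\le M(\mathbf 1_{B_{2r}(a)}h)+C\sigma/r\qquad\text{on }B_1\cap B_r(a).
\]
The maximal theorem now gives $\int_{B_1\cap B_r(a)}g^2\le C\sigma^2r^{N-2}$. In particular $\int_{B_1}g^2\le C\sigma^2$. Moreover, for all $a\in B_1$ and $0<r\le1$ we have $\abs{B_1\cap B_r(a)}\ge r^N/C$, so
\begin{equation}\label{eq:dense}
\text{there is }b\in B_1\cap B_r(a)\text{ with }g(b)\le C_1\sigma/r .
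\end{equation}

\emph{Step 2: the truncation.} Fix $\lambda\in[C_1\sigma,KC_1\sigma]$. For $j=0,1,2,\dots$ let
\[
F_j=\{x\in B_1: g(x)\le2^j\lambda\},\qquad S_j=\{\abs x=1-2^{-j}\},
\]
and let $A_j$ be the closed shell between $S_j$ and $S_{j+1}$; thus $A_0=\overline{B_{1/2}}$. By \eqref{eq:g} and theorem \ref{theo:ext}, $u|_{F_j}$ has a $C2^j\lambda$-Lipschitz extension $w_j:\R^N\to\A_Q(\R^m)$. By \eqref{eq:dense}, every point of $B_1$ is within $2^{-j}$ of $F_j$. As $w_j=w_{j+1}$ on $F_j$, it follows that $\G(w_j,w_{j+1})\le C\lambda$ in $B_1$.

Since $\dist(S_j,S_{j+1})=2^{-j-1}$, the map given by
\[
w_j\ \text{ on }S_j,\qquad u=w_j=w_{j+1}\ \text{ on }A_j\cap F_j,\qquad w_{j+1}\ \text{ on }S_{j+1}
\]
is therefore $C2^j\lambda$-Lipschitz. Extend it to $A_j$ by theorem \ref{theo:ext}. These extensions fit together to a locally Lipschitz map $v:B_1\to\A_Q(\R^m)$ with $\Lip(v|_{A_j})\le C2^j\lambda$. It agrees with $u$ outside
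\[
U=\bigcup_j\,(A_j\setminus F_j),
\]
and $\abs{Dv}\le Cg$ a.e.\ on $U$. Hence $v$ has finite energy.

\emph{Step 3: comparison.} Given $x\in A_j$, choose $b\in F_j$ with $\abs{x-b}\le2^{-j}$. Since $v=w_j$ on $S_j$ and $\dist(x,S_j)\le2^{-j}$,
\begin{equation}\label{eq:close}
\G(v(x),u(b))\le\G(v(x),w_j(x))+\G(w_j(x),w_j(b))\le C_2\lambda .
\end{equation}
If $x\notin F_j$, then $g(x)>2^j\lambda\ge g(b)$, so \eqref{eq:close} and \eqref{eq:g} give $\G(v(x),u(x))\le C2^{-j}g(x)$. Thus
\[
\frac{\G(v,u)}{1-\abs x}\le Cg\in L^2(B_1).
\]
It follows that $\G(v,S)-\G(u,S)\in W^{1,2}_0(B_1)$ for every $S\in\A_Q(\R^m)$. So $v$, extended by $u$ outside $B_1$, is a Sobolev map.

Take $C_0\ge C_1C_2$. Then $C_2\lambda\le d$, and by \eqref{eq:close} all values of $v$ lie within $d$ of $\MN$. Hence $\sum_l\llbracket\Pi(v_l)\rrbracket$ is a competitor, and it differs from $u$ only on $U$. By minimality,
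\[
\int_{B_{1/2}\cap\{g>KC_1\sigma\}}\abs{Du}^2\le\int_U\abs{Du}^2\le4\int_U\abs{Dv}^2
\le C\sum_j(2^j\lambda)^2\,\abs{A_j\cap\{g>2^j\lambda\}} .
\]
Integrate this over $[C_1\sigma,KC_1\sigma]$ with respect to $d\lambda/\lambda$. The $j$-th term of the sum contributes at most $\frac12\int_{A_j}g^2$, so
\[
\log K\int_{B_{1/2}\cap\{g>KC_1\sigma\}}\abs{Du}^2\le C\int_{B_1}g^2\le C\sigma^2 .
\]
Finally, use \eqref{eq:dense} to pick $b\in B_1$ with $g(b)\le C_1\sigma$, and set $T=u(b)$. By \eqref{eq:g}, $\G(u,T)\le3KC_1\sigma$ on $\{g\le KC_1\sigma\}$. This proves \eqref{eq:tail} for large enough $C_0$.
\end{proof}

\section{Energy decay and $\epsilon$-regularity}\label{sec:eps}

\begin{lemma}\label{lem:decay}
There are $\gamma=\gamma(N,Q)\in(\frac12,1)$ and $\epsilon_1=\epsilon_1(N,Q,d)>0$ such that every minimizer $u$ in a neighbourhood of $\overline{B_2}$ with $E(u,B_2)\le\epsilon_1$ satisfies
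\[
E(u,B_{1/2})\le\gamma\,E(u,B_2).
\]
\end{lemma}

\begin{proof}
Write $\sigma^2=E(u,B_2)$ and $\Delta=\sigma^2-E(u,B_{1/2})$. We may assume $\sigma>0$. Let $K$ and $T=\sum_{i=1}^Q\llbracket t_i\rrbracket$ be as in lemma \ref{lem:tail}; we fix $K$ below. Put $\rho=C_0K\sigma$ and
\[
f(p)=\sum_{i=1}^Q\sqrt{\rho^2+\abs{p-t_i}^2},\qquad p\in\R^m .
\]
The $i$-th term is $1$-Lipschitz and its Hessian is at least $\rho^2(\rho^2+\abs{p-t_i}^2)^{-3/2}I$. Thus $\abs{\nabla f}\le Q$ and $D^2f\ge0$ everywhere. Moreover, wherever $\G(u,T)\le\rho$, each $u_l$ is within $\rho$ of some $t_i$, so that $D^2f(u_l)\ge\frac1{3\rho}I$.

Apply \eqref{eq:outer} with $Y=\nabla f$ and a fixed radial cutoff $\eta\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$. By the Cauchy--Schwarz inequality and \eqref{eq:mono}, $\int\abs{Du\cdot\nabla\eta}\le C\sqrt\Delta$. Hence
\[
\int_{B_{1/2}\cap\{\G(u,T)\le\rho\}}\abs{Du}^2\le C\rho\,\Big(\sqrt\Delta+\frac{\sigma^2}d\Big).
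\]
Adding \eqref{eq:tail}, we find $C_3\ge1$ with
\[
E(u,B_{1/2})\le C_3\Big(\frac{\sigma^2}{\log K}+\frac{K\sigma^3}{d}+K\sigma\sqrt\Delta\Big).
\]
Now fix $K=e^{6C_3}$ and define $\epsilon_1$ by $\max\{C_0,6C_3\}K\sqrt{\epsilon_1}=d$. Then lemma \ref{lem:tail} does apply, and each of the first two terms contributes at most $\sigma^2/6$. The third contributes at most $\sigma^2/6+\Lambda\Delta$, where $\Lambda=\frac32C_3^2K^2$. Therefore
\[
E(u,B_{1/2})\le\tfrac12\sigma^2+\Lambda\big(\sigma^2-E(u,B_{1/2})\big),
\]
which is the claim with $\gamma=(\Lambda+\frac12)/(\Lambda+1)$.
\end{proof}

Define $\alpha=\alpha(N,Q)$ by $4^{-2\alpha}=\gamma$, and let $\epsilon_0=2^{2-N}\epsilon_1$.

\begin{corollary}\label{cor:eps}
Let $u$ be a minimizer in a neighbourhood of $\overline{B_{2R}(a)}$ and suppose $E(u,B_{2R}(a))\le\epsilon_0$. Then $\Theta=0$ on $B_R(a)$ and, after changing $u$ on a null set,
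\[
\G(u(x),u(x'))\le C\Big(\frac{\abs{x-x'}}R\Big)^\alpha E(u,B_{2R}(a))^{1/2}\qquad\text{for }x,x'\in B_{R/2}(a).
\]
\end{corollary}

\begin{proof}
For $b\in B_R(a)$ we have $E(u,B_R(b))\le2^{N-2}E(u,B_{2R}(a))\le\epsilon_1$. Apply the rescaled lemma \ref{lem:decay} on the balls $B_{4^{-k}R}(b)$ successively. With \eqref{eq:mono} this gives
\[
E(u,B_r(b))\le C(r/R)^{2\alpha}E(u,B_{2R}(a))\qquad\text{for }0<r\le R .
\]
So $\Theta(b)=0$, and the H\"older estimate follows from Morrey's lemma \eqref{eq:morrey}.
\end{proof}

\begin{remark}
For the target $\R^m$ one can take $\Pi=\mathrm{id}$ and $d=\infty$. No smallness is then needed, and we recover Almgren's interior H\"older estimate with some exponent $\alpha(N,Q)$.
\end{remark}

\section{The size of the singular set}\label{sec:sing}

Let $u$ be a minimizer in $\Omega$ and set
\[
\Omega'=\{\Theta=0\},\qquad\Sigma=\Omega\setminus\Omega'=\{\Theta>0\}.
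\]
By corollary \ref{cor:eps}, $\Omega'$ is open and $u\in C^{0,\alpha}(\Omega')$. If $N=2$, then $\Sigma$ is empty because $\abs{Du}^2$ is locally integrable. From now on $N\ge3$, and we write $x=(y,z)\in\R^2\times\R^{N-2}$.

\subsection{Energy does not concentrate on a plane}

\begin{lemma}\label{lem:plane}
Let $u^k$ be minimizers in neighbourhoods of $\overline{B_4}$ such that
\begin{equation}\label{eq:sym}
\int_{B_4}\big(\abs{D_zu^k}^2+\abs{Du^k\cdot x}^2\big)\to0 .
\end{equation}
Then $\liminf_{k}E(u^k,B_1)=0$.
\end{lemma}

\begin{proof}
We first make the maps constant on the side of the cylinder $Z=\{\abs y<1,\ \abs z<2\}$. By \eqref{eq:plane}, $\int_{B_4}\abs y^2\abs{Du^k}^2\to0$. So the energy tends to zero in a neighbourhood of the compact connected set
\[
W=\{\tfrac12\le\abs y\le2,\ \abs z\le3\}\subset B_4 .
\]
By corollary \ref{cor:eps}, the oscillation of $u^k$ on $W$ tends to zero. Along a subsequence, $u^k$ thus converges uniformly on $W$ to a constant $T\in\A_Q(\MN)$.

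Choose $\pi\in C_c^\infty(\R^m,\R^m)$ with $\pi\equiv t$ near each $t\in\spt T$. Choose a smooth $\chi:\R^N\to[0,1]$ supported in $W$ and equal to $1$ near $\{\abs y=1,\ \abs z\le2\}$. For large $k$ define
\[
w^k=\sum_l\big\llbracket\Pi\big((1-\chi)u^k_l+\chi\,\pi(u^k_l)\big)\big\rrbracket .
\]
Then $w^k=u^k$ outside $W$, and $w^k=T$ where $\chi=1$. On $W$ we have $\abs{Dw^k}\le C(\abs{Du^k}+\G(u^k,T))$. Therefore
\begin{equation}\label{eq:w}
\int_W\abs{Dw^k}^2\to0\qquad\text{and}\qquad\int_{B_4}\big(\abs{D_zw^k}^2+\abs y^2\abs{Dw^k}^2\big)\to0 .
\end{equation}

Next we shrink the normal discs. With $s=s(z)=\abs z-1$, let
\[
v^k(y,z)=\begin{cases}
w^k(y/s,z)&\text{if }\abs y<s<1,\\
T&\text{elsewhere in }Z,\\
w^k(y,z)&\text{outside }Z.
\end{cases}
\]
The traces match on $\{\abs y=s\}$ and on $\partial Z$. So $v^k$ is locally $W^{1,2}$ away from the $(N-3)$-sphere $\Gamma=\{y=0,\ \abs z=1\}$. For $\abs y<1$ and $0<s<1$ the chain rule gives
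\[
s^2\abs{Dv^k}^2(sy,z)\le\big(\abs{D_yw^k}^2+2\abs y^2\abs{D_yw^k}^2+2\abs{D_zw^k}^2\big)(y,z).
\]
Since $y$ is two-dimensional, $s^2$ is exactly the Jacobian of $(y,z)\mapsto(sy,z)$. By \eqref{eq:w},
\[
\int_Z\abs{Dv^k}^2\le\int_{Z\cap\{\abs z>1\}}\abs{Dw^k}^2+o(1)\le\int_{Z\setminus B_1}\abs{Dw^k}^2+o(1).
\]
In particular the bounded map $v^k$ has finite energy. As $\h^{N-1}(\Gamma)=0$, it is $W^{1,2}$ across $\Gamma$. It takes values in $\A_Q(\MN)$ and equals $u^k$ near $\partial B_4$. By minimality and \eqref{eq:w},
\[
\int_{B_4}\abs{Du^k}^2\le\int_{B_4\setminus B_1}\abs{Dw^k}^2+o(1)\le\int_{B_4\setminus B_1}\abs{Du^k}^2+o(1).\qedhere
\]
\end{proof}

\subsection{Consequences for $\Sigma$}

\begin{lemma}\label{lem:flat}
For $a\in\Sigma$ and $0<\delta<1$ there is $\tau>0$ such that, for each $0<r\le\tau$, the set $\{b\in\Omega\cap B_r(a):\Theta(b)\ge\Theta(a)-\tau\}$ lies within $\delta r$ of some $(N-3)$-plane through $a$.
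\end{lemma}

\begin{proof}
Translate so that $a=0$, and suppose the statement fails for $\tau=1/k$ at a radius $r_k\le1/k$. We can then choose $e^k_1,\dots,e^k_{N-2}\in B_1$ one after another, each at distance at least $\delta$ from the span of its predecessors, with $\Theta(r_ke^k_i)\ge\Theta(0)-1/k$. Along a subsequence $e^k_i\to e_i$, and the limits are linearly independent. After a rotation they span $\{y=0\}$.

Put $e_0^k=0$ and $u^k(x)=u(r_kx)$, and fix a small $\rho>0$. For $0\le i\le N-2$ and large $k$, \eqref{eq:mono} gives
\begin{align*}
\frac{2}{5^{N}}\int_{B_4}\abs{Du^k\cdot(x-e^k_i)}^2
&\le E(u,B_{5r_k}(r_ke^k_i))-\Theta(r_ke^k_i)\\
&\le E(u,B_\rho(r_ke^k_i))-\Theta(0)+\tfrac1k .
\end{align*}
Letting $k\to\infty$ and then $\rho\to0$, we see that the left side tends to zero. Hence $\abs{Du^k\cdot x}$ and, by subtraction, all $\abs{Du^k\cdot e^k_i}$ tend to zero in $L^2(B_4)$. The energies $E(u^k,B_4)$ are bounded by \eqref{eq:mono}, so we may replace $e_i^k$ by $e_i$. This proves \eqref{eq:sym}. But $E(u^k,B_1)\ge\Theta(0)>0$, contradicting lemma \ref{lem:plane}.
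\end{proof}

\begin{corollary}
$\dim_\h\Sigma\le N-3$.
\end{corollary}

\begin{proof}
Let $s>N-3$ and $0<\delta<1$. For integers $p\ge1$ and $q\ge0$, let $\Sigma_{p,q}$ consist of the $a\in\Sigma$ for which lemma \ref{lem:flat} holds with $\tau=1/p$ and $q\le p\,\Theta(a)<q+1$. These countably many sets cover $\Sigma$.

If $a\in\Sigma_{p,q}$ and $r\le1/p$, then $\Sigma_{p,q}\cap B_r(a)$ lies within $\delta r$ of an $(N-3)$-plane. By comparing volumes, a maximal $\delta r$-separated subset of it has at most $C_4\delta^{3-N}$ points. So it is covered by that many balls of radius $\delta r$ centred in $\Sigma_{p,q}$. After $k$ repetitions, $\Sigma_{p,q}\cap B_{1/p}(a)$ is covered by at most $(C_4\delta^{3-N})^k$ balls of radius $\delta^k/p$. If $\delta$ is chosen with $C_4\delta^{s+3-N}<1$, this shows $\h^s(\Sigma_{p,q}\cap B_{1/p}(a))=0$. Hence $\h^s(\Sigma)=0$.
\end{proof}

This completes the proof of theorem \ref{theo:main}.

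\appendix

\section{Background on $Q$-valued functions}\label{app:Q}

The space $\A_Q(\R^m)$ consists of the sums $T=\sum_{l=1}^Q\llbracket t_l\rrbracket$ of $Q$ Dirac masses. Its metric is $\G(S,T)^2=\min\sum_l\abs{s_l-t_l}^2$, the minimum being over all labellings. A measurable map $u$ is in $W^{1,2}$ if the functions $\G(u,T)$ are in $W^{1,2}$ and their gradients are dominated by one $L^2$ function independent of $T$. For a dense sequence $(T_i)$ in $\A_Q(\R^m)$ one has \cite[Proposition 4.2]{DS}
\[
\abs{D_ju}=\sup_i\abs{D_j\G(u,T_i)},\qquad\abs{Du}^2=\sum_{j=1}^N\abs{D_ju}^2 .
\]
The following properties are therefore inherited from scalar functions. We have $\abs{Du}\le\sqrt N\Lip(u)$, and $\abs{Du}=\abs{Dv}$ a.e.\ on $\{u=v\}$. Sobolev maps with matching traces can be glued. Closed $\h^{N-1}$-null sets are removable for bounded maps of finite energy, since almost every line parallel to an axis misses them.

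A Sobolev map $u=\sum_l\llbracket u_l\rrbracket$ is approximately differentiable a.e., and $\abs{D_ju}^2=\sum_l\abs{D_ju_l}^2$. The usual chain rules hold sheet by sheet for $u\circ\Phi$ with $\Phi$ a diffeomorphism, and for $\sum_l\llbracket\Psi(x,u_l)\rrbracket$ with $\Psi$ smooth. See \cite[Proposition 1.12, section 2.2 and Proposition 2.17]{DS}.

\begin{theorem}[{Lipschitz extension, \cite[Theorem 1.7]{DS}}]\label{theo:ext}
A Lipschitz map $w:F\to\A_Q(\R^m)$ on any set $F\subset\R^N$ extends to $\R^N$ with Lipschitz constant at most $C(N,Q)\Lip(w)$.
\end{theorem}

\section{Two estimates for Sobolev functions}

Let $M$ be the centred Hardy--Littlewood maximal operator, which is bounded on $L^2(\R^N)$. The estimates below are classical for scalar functions. They pass to $Q$-valued maps with the same constants, because $\abs{D\G(u,T_i)}\le\abs{Du}$ and $\G(S,S')=\sup_i\abs{\G(S,T_i)-\G(S',T_i)}$.

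First, if $u\in W^{1,2}(B_1)$ and $h=\mathbf 1_{B_1}\abs{Du}$, then for $x,x'\in B_1$ outside a null set
\begin{equation}\label{eq:pointwise}
\G(u(x),u(x'))\le C(N)\,\abs{x-x'}\,\big(Mh(x)+Mh(x')\big).
\end{equation}
To obtain the scalar version, apply \cite[Lemma 7.16]{GT} on the convex set $B_1\cap B$. Here $B\ni x,x'$ is a ball with rational centre in $B_1$ and rational radius at most $2\abs{x-x'}$. Then use $\int_{B_r(x)}\abs{x-\xi}^{1-N}h(\xi)\,d\xi\le Cr\,Mh(x)$.

Second, we use Morrey's lemma \cite[Theorem 7.19]{GT}. Let $0<\alpha\le1$ and suppose $E(u,B_r(b))\le L^2r^{2\alpha}$ for all balls $B_r(b)$ in an open set. Then $u$ has a continuous representative there, and on all these balls
\begin{equation}\label{eq:morrey}
\osc_{B_r(b)}u\le C(N,\alpha)\,L\,r^\alpha .
\end{equation}

\end{document}
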